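\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

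\begin{document}

\title[Geodesics over a Fixed Field]{Limits of Closed Geodesics over a Fixed Real Quadratic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every closed geodesic on the modular surface is defined over a real quadratic
field. Guan, Wu and Wu ask whether those defined over one fixed field
approximate every invariant measure $\mu$. We prove that they approximate
$\theta\mu+(1-\theta)m$ for every $\mu$ and every $\theta\le1/40$, where $m$ is
Haar measure. We also find an arithmetic obstruction to approximating a
geodesic defined over another field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper gives a partial answer to a question of Guan--Wu--Wu on the limiting
distribution of closed geodesics defined over a single quadratic field. Such
geodesics are scarce, and the work lies in controlling the whole of one after a
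fixed proportion of it has been prescribed.

\subsection{Statement of the Main Theorem}\

Let $G=\SL_2(\R)$, $\Gamma=\SL_2(\Z)$ and $\cX=\Gamma\backslash G$. The geodesic
flow on $\cX$ is right multiplication by $a_s=\diag(e^{s/2},e^{-s/2})$. Write
$\cP$ for the set of invariant probability measures, with the weak-$*$
topology, and $m\in\cP$ for Haar measure.

If the orbit of $\Gamma g$ is closed, of length $\ell$, then
$\gamma=ga_\ell g^{-1}$ lies in $\Gamma$. We call the orbit a {\bf $K$-orbit},
where
\[
K=\Q\big(\sqrt{(\tr\gamma)^2-4}\big).
\]
The invariant probability measure on a closed orbit is called {\bf periodic}.
Let $\cP_K$ be the closure in $\cP$ of the set of periodic measures on
$K$-orbits.

\begin{question}[{\cite[Problem 1.5]{GWW}}]\label{q:1}
Let $K$ be a real quadratic field. Is $\cP_K=\cP$? At least, given a second real
quadratic field $K'$, does $\cP_K$ contain the periodic measure of some
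$K'$-orbit?
\end{question}

When the field may vary, periodic measures are dense in $\cP$. This is Sigmund's
theorem \cite{Sig}, extended to non-compact spaces by Coud\`ene and Schapira
\cite{CS}. Guan, Wu and Wu \cite{GWW} show that a suitable infinite set of
fields suffices, and that this set can be arbitrarily sparse. In higher rank,
again with varying fields, Solan and Yifrach \cite{SY} construct limits of
compact orbits with prescribed ergodic components.

Much less is known for a single field. Aka and Shapira \cite{AS} proved that
$m\in\cP_K$. Wilson \cite{Wil}, McMullen \cite{McM} and Mercat \cite{Mer}
constructed infinite families of $K$-orbits that stay in a compact set, by
repeating periods which already belong to $K$. Mercat also showed how to obtain
bounded $K$-orbits from Zaremba's conjecture, but this gives no control on their
limits beyond the support. As far as we know, no earlier result allows one to
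prescribe an arbitrary component of a measure in $\cP_K$.

The following small case shows how one field can imitate another.

\medskip
{\bf Example: $K=\Q(\sqrt2)$.} The solution $99^2-2\cdot70^2=1$ of Pell's
equation gives the trace $t=2+2\cdot140^2$, for which
$t^2-4=2\cdot140^2\cdot198^2$. Every fraction with denominator $140$ yields a
matrix with this trace (see \S\ref{sec:family}). The fraction
$87/140=[0;1,1,1,1,1,3,1,3]$ yields
\[
\mat{12181}{16793}{19600}{27021}.
\]
Its axis descends toward a point very near $87/140$. Because of the initial run
of ones, this $\Q(\sqrt2)$-orbit travels for a while beside the orbit of the
golden ratio, which belongs to $\Q(\sqrt5)$. We had no say in the remaining
partial quotients.
\medskip

Our main result is that Question \ref{q:1} has an affirmative answer once $\cP$
is contracted toward Haar measure by an absolute factor. Write $\check\mu$ for
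the image of $\mu$ under reversal of tangent vectors.

\begin{thm}\label{thm:main}
For every real quadratic field $K$, every $\mu\in\cP$ and every
$0\le\theta\le1/40$, we have
\[
\theta\mu+(1-\theta)m\ \in\ \cP_K.
\]
If $\mu=\check\mu$, then the same holds for $0\le\theta\le1/20$.
\end{thm}

Thus each $\cP_K$ contains one and the same affine copy of $\cP$. In particular,
every closed orbit, whatever its field, carries mass exactly $1/40$ in some
limit of $K$-orbits. A larger weight is easy to obtain if we ask nothing of the
rest of the mass, not even that it stay out of the cusp.

\begin{thm}\label{thm:half}
For every $K$ and every $\mu\in\cP$, there are periodic measures on $K$-orbits
which converge, against $C_c(\cX)$, to a measure
$\nu\ge\frac14(\mu+\check\mu)$.
\end{thm}

In the other direction, there is an obstruction. Fix a left-invariant Riemannian
metric on $G$. We say that a segment $\{\Gamma ga_s:0\le s\le T\}$ {\bf follows}
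a closed orbit $\cO$ if there is an $h\in G$ with $\Gamma h\in\cO$ and
$\dist(ga_s,ha_s)\le1$ for $0\le s\le T$.

\begin{thm}\label{thm:obstr}
Let $\cO$ be a $K'$-orbit, with $K'\ne K$. Fix $k\ge1$ and $\vep>0$. Then all but
finitely many $K$-orbits have the following property. If the orbit has length
$\ell$, then any $k$ disjoint segments of it which follow $\cO$ have total length
at most
\[
(1-2^{-k}+\vep)\,\ell.
\]
\end{thm}

The usual way to approximate $\cO$ is to run along it many times and then make a
short correction. By Theorem \ref{thm:obstr}, this cannot be done inside another
fixed field, even with any bounded number of corrections.

\begin{rmk}
These theorems do not settle Question \ref{q:1}, which asks for $\theta=1$. We
expect the answer to be negative, on the following heuristic grounds. Only about
$e^{\ell/2}$ of the roughly $e^\ell$ closed orbits of length at most $\ell$ are
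$K$-orbits. So a set of orbits with growth exponent below $1/2$ should contain
few of them unless there is an algebraic reason.
\end{rmk}

\subsection{Ingredients}\

Here is an outline of the proof of Theorem \ref{thm:main}.

\subsubsection{Step 1: Pass to Rational Numbers}\

For suitable integers $Q$ coming from Pell's equation, each fraction $j/Q$ gives
a $K$-orbit of length about $4\log Q$. The orbit runs down the vertical ray over
$j/Q$ for time $2\log Q$, turns, and retraces its path. This link between a fixed
field and a fixed denominator is due, in a different form, to Mercat \cite{Mer}.

\subsubsection{Step 2: Break the Symmetry}\

Orbits that retrace their path have only limits with $\nu=\check\nu$. We modify
the construction so that the return trip lies over $j/Q-d/N$, where
$K=\Q(\sqrt d)$ and $N$ is a power of a prime split in $K$. If $j/Q$ is within
$Q^{-\tau}$ of a quadratic irrational $\xi$, then the outward trip stays near the
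closed orbit of $\xi$ for time $\tau\log Q$. The return trip spends the same time
near that of $\xi-d/N$, which is almost equidistributed when $N$ is large.

\subsubsection{Step 3: Equidistribute What Remains}\

We must show that, for most such $j$, the ray over $j/Q$ is equidistributed
between times $\tau\log Q$ and $2\log Q$. Without the restriction on $j$, this
kind of statement is a theorem of David and Shapira \cite{DS}. See
\cite{MS,ELS,BSY} for closely related results on rational points of closed
horocycles. Here only a proportion $Q^{-\tau}$ of the fractions is available, so
we need a power saving.

Up to time $\frac65\log Q$, we obtain it from the Fourier expansion along the
horocycle. After that time we view the ray from its other end, which replaces $j$
by its inverse modulo $Q$, and we use Weil's bound. The two ranges meet when
$\tau<1/10$, and the resulting weight is $\theta=\tau/4$. We have not tried to
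optimize this constant.

\medskip
Theorem \ref{thm:obstr} is independent of the above. It is an application of
Schmidt's Subspace Theorem in the manner of Corvaja and Zannier \cite{CZ}, and is
analogous to the theorem of Senge and Straus \cite{SS} on integers with few
non-zero digits in two bases.

\subsection{Organization}\

Facts about rays, horocycles and closed orbits are gathered in
\S\ref{sec:prelim}. In \S\ref{sec:setup} we build the family of $K$-orbits and
state the equidistribution theorem for it. Its main term is treated in
\S\ref{sec:main} and its error term in \S\ref{sec:err}, and the two are combined
in \S\ref{sec:pfEq}. Theorems \ref{thm:main} and \ref{thm:half} are deduced in
\S\ref{sec:pfMain}, and Theorem \ref{thm:obstr} in Appendix \ref{sec:app}.

\subsection{Notation}\

We put $e(x)=e^{2\pi ix}$ and $\widehat\psi(y)=\int_\R\psi(x)e(-xy)\,dx$. In a
fraction $\bar b/c$, the numerator is an inverse of $b$ modulo $c$. The
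Kloosterman sum is denoted $S(h,n;c)$. The letter $\eta$ stands for an
arbitrarily small positive number, which may change from line to line. Implied
constants may depend on $\eta$, on test functions, and on all parameters
described as fixed. They never depend on $Q$, $j$, $n$ or $s$. We set
\[
u(x)=\mat1x01,\qquad v(x)=\mat10{-x}1,\qquad w=\mat0{-1}10 .
\]
Reversal of tangent vectors is the involution $\Gamma g\mapsto\Gamma gw$ of
$\cX$. We write $\check f(\Gamma g)=f(\Gamma gw)$, so that
$\check\mu(f)=\mu(\check f)$. Note that $\check m=m$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Vertical Rays}\

For $x,s\in\R$, let
\[
z(x,s)=\Gamma u(x)wa_s .
\]
This is the downward unit vector at $x+ie^{-s}$. For a function $f$ on $\cX$, put
\[
I_f(x;S,T)=\int_S^Tf(z(x,s))\,ds .
\]
Matrix multiplication gives
\begin{equation}\label{eq:shift}
z(x+y,s)=z(x,s)\,v(ye^s).
\end{equation}
Every $f\in C_c^\infty(\cX)$ satisfies $|f(\Gamma gh)-f(\Gamma g)|\ll\dist(h,1)$.
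Hence, for such $f$ and $T\ge0$,
\begin{equation}\label{eq:near}
I_f(x+y;0,T)=I_f(x;0,T)+O(|y|e^T).
\end{equation}

A ray over a rational number can be read from either end. Suppose that $R\ge1$
and $b\bar b+kR=1$. Then
\[
\mat{\bar b}{k}{-R}{b}u(b/R)\,w=u(-\bar b/R)\,a_{-2\log R}.
\]
Since $a_sw=wa_{-s}$, it follows that
\begin{equation}\label{eq:dual}
f\big(z(b/R,s)\big)=\check f\big(z(-\bar b/R,\ 2\log R-s)\big).
\end{equation}

For a real quadratic irrational $\xi$, let $\mu_\xi$ be the periodic measure on
the geodesic running from the conjugate of $\xi$ to $\xi$. Every periodic measure
has this form. Any $g\in G$ with $g\infty=\xi$ can be written
$\pm u(\xi)wa_{s_0}u(y)$, and then $\Gamma ga_s=z(\xi,s+s_0)u(ye^{-s})$. So the
ray $\{z(\xi,s):s\ge0\}$ is asymptotic to the closed orbit. In particular it is
bounded, and for $f\in C_c^\infty(\cX)$,
\begin{equation}\label{eq:ray}
I_f(\xi;0,T)=T\mu_\xi(f)+O(1).
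\end{equation}

\subsection{Horocycles}\

We use the following standard consequence of mixing; see
\cite[Proposition 2.2.1]{KM}.

\begin{lem}\label{lem:horo}
Let $f\in C_c(\cX)$ and $\psi\in C_c(\R)$. As $T\to\infty$,
\[
\int_\R\psi(y)f\big(x\,v(y)a_T\big)\,dy\ \longrightarrow\ m(f)\int_\R\psi,
\]
uniformly for $x$ in any compact subset of $\cX$.
\end{lem}

We also use Weil's bound \cite[Corollary 11.12]{IK}, in the form
\begin{equation}\label{eq:weil}
S(h,n;c)\ll (n,c)^{1/2}c^{1/2+\eta}\qquad(n\ne0).
\end{equation}

For $f\in C_c^\infty(\cX)$, the function $x\mapsto f(z(x,s))$ is smooth and has
period one. Write its Fourier series as
\[
f(z(x,s))=\sum_{n\in\Z}c_f(n,s)\,e(nx).
\]
Estimates of the following type are well known. We include a proof.

\begin{prop}\label{prop:fourier}
Let $f\in C_c^\infty(\cX)$ and $s\ge0$. Then
\begin{gather}
c_f(0,s)\longrightarrow m(f)\qquad(s\to\infty),\label{eq:c0}\\
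\sum_n|c_f(n,s)|^2\,(1+n^2e^{-2s})\ll1,\label{eq:cL2}\\
c_f(n,s)\ll e^{-s/4+\eta s}\,(1+|n|e^{-s})^{-2}\qquad(n\ne0).\label{eq:cn}
\end{gather}
\end{prop}

\begin{proof}
We have $z(y,s)=z(0,0)v(y)a_s$. So \eqref{eq:c0} is Lemma \ref{lem:horo} for a
$\psi$ whose integer translates sum to $1$. By \eqref{eq:shift}, the
$x$-derivative of $f(z(x,s))$ is $O(e^s)$, and Parseval's identity gives
\eqref{eq:cL2}.

For \eqref{eq:cn}, write $f(\Gamma g)=\sum_{\gamma\in\Gamma}\phi(\gamma g)$ with
$\phi\in C_c^\infty(G)$. We may assume that the lower right entry does not vanish
on the support of $\phi$. Indeed, a partition of unity splits $\phi$ into one
piece with this property and one piece $\phi_2$ on whose support the upper right
entry does not vanish, and $\phi_2(g)$ can be replaced by $\phi_2(wg)$.

Put $M=e^{s/2}$. For $\gamma=\smat b{b'}c{c'}\in\Gamma$, we have
\[
\gamma\,u(x)wa_s=\mat{(bx+b')M}{-b/M}{(cx+c')M}{-c/M}.
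\]
On the support of $\phi$, the upper left entry is a smooth function of the other
three. So the value of $\phi$ at this matrix is $\Phi(b/M,c/M,y)$, where
$y=(cx+c')M$ and $\Phi\in C_c^\infty(\R^3)$ is a fixed function supported where
its second variable is non-zero. The cosets $\gamma\,u(\Z)$ correspond to coprime
pairs $(b,c)$, and $c'\equiv\bar b\pmod c$. Unfolding gives
\[
c_f(n,s)=\sum_{|c|\asymp M}\frac1{|c|M}\sum_{(b,c)=1}e\Big(\frac{n\bar b}c\Big)
W_c\Big(\frac bM\Big),
\]
where
\[
W_c(x)=\int_\R\Phi\Big(x,\frac cM,y\Big)e\Big(-\frac{ny}{cM}\Big)dy .
\]
The function $W_c$ is supported in a fixed interval. By partial integration in
$y$, it and its first two derivatives are $O((1+|n|/M^2)^{-3})$. By Poisson
summation modulo $|c|$ and \eqref{eq:weil}, the sum over $b$ is
\[
\frac M{|c|}\sum_h\widehat W_c\Big(\frac{hM}{|c|}\Big)S(h,\pm n;|c|)
\ \ll\ \frac{(n,c)^{1/2}M^{1/2+\eta}}{(1+|n|/M^2)^{3}} .
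\]
Since $\sum_{0<|c|\ll M}(n,c)^{1/2}\ll M|n|^\eta$, we get
\[
c_f(n,s)\ll M^{-1/2+\eta}|n|^\eta(1+|n|/M^2)^{-3},
\]
which implies \eqref{eq:cn}.
\end{proof}

\subsection{Closed Orbits}\

Two results on periodic measures will be quoted.

\begin{thm}[\cite{Sig,CS}]\label{thm:sigmund}
Periodic measures are dense in $\cP$.
\end{thm}

In \cite{CS} this is proved for negatively curved manifolds. To apply it here,
lift the measure to a finite cover without elliptic points, approximate it there,
and project.

\begin{thm}[{Duke \cite{Duke}; see \cite{ELMV} for general discriminants}]
\label{thm:duke}
For a positive non-square discriminant $\Delta$, let $\mu^{\Delta}$ be the
average of the periodic measures attached to the $h^+(\Delta)$ proper classes of
primitive binary quadratic forms of discriminant $\Delta$. Then
$\mu^\Delta\to m$ as $\Delta\to\infty$.
\end{thm}

The next lemma is an instance of the equidistribution along Hecke rays studied in
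\cite{AS}. It follows quickly from Theorem \ref{thm:duke}.

\begin{lem}\label{lem:translate}
Fix a real quadratic irrational $\xi$ and an integer $d\ge1$. For all but
finitely many primes $p$, we have $\mu_{\xi-d/p^k}\to m$ as $k\to\infty$.
\end{lem}

\begin{proof}
Let $\xi$ be a root of the primitive integer polynomial $Ax^2+Bx+C$, of
discriminant $\Delta$. Let $p\nmid2dA\Delta$ and $N=p^k$. Then $\xi-d/N$ is a
root of
\[
A(Nx+d)^2+BN(Nx+d)+CN^2 .
\]
This polynomial is primitive: its constant term is prime to $p$, and the
substitution is invertible at every other prime. Its discriminant is
$\Delta N^4$.

We recall why $h^+(\Delta p^{2i})$ is bounded as $i\to\infty$. Let $\lambda$
generate the totally positive units of the order of discriminant $\Delta$. Let
$e_i$ be the least positive exponent for which $\lambda^{e_i}$ lies in the order
of discriminant $\Delta p^{2i}$. The class number formula for orders gives
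\[
h^+(\Delta p^{2i})\le h^+(\Delta)\,(p+1)p^{i-1}/e_i .
\]
Write $\lambda^{e_1n}=(x_n+y_n\sqrt\Delta)/2$, so that $p\mid y_1$. As $p$ is
odd, the binomial theorem shows that
$\operatorname{ord}_py_n=\operatorname{ord}_py_1+\operatorname{ord}_pn$. Hence
$e_i\gg p^i$, as required.

It follows that $\mu_{\xi-d/N}\le C_0\,\mu^{\Delta N^4}$, with $C_0$ independent
of $k$. By Theorem \ref{thm:duke}, these measures are tight, and each of their
limit points is an invariant probability measure bounded by $C_0m$. Since $m$ is
ergodic, the limit point is $m$.
\end{proof}

\section{Construction of the Family and the Equidistribution Theorem}
\label{sec:setup}

\subsection{Construction of the Matrices $\gamma_j$}\label{sec:family}\

Fix $K=\Q(\sqrt d)$, with $d>1$ square-free. Fix integers $N\ge1$ and $r$ with
\begin{equation}\label{eq:Nr}
(d,N)=1,\qquad r^2\equiv d\pmod N .
\end{equation}
We may take $N=1$, or any power of an odd prime which splits in $K$.

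The equation $X^2-dY^2=1$ has infinitely many positive solutions with $N\mid Y$.
For such a solution, set
\begin{equation}\label{eq:qQ}
q=2Y,\qquad Q=Nq,\qquad L=\log Q .
\end{equation}
For each integer $j\equiv r\pmod N$, define
\[
\gamma_j=\mat{1+jq}{(d-j^2+djq)/N}{Nq^2}{1-jq+dq^2}.
\]
The entries are integers, by \eqref{eq:Nr} and because $N\mid q$. The determinant
is one, since
\[
(1+jq)(1-jq+dq^2)-1=q^2(d-j^2+djq).
\]
The trace is $t=2+dq^2$, and $t^2-4=16\,dX^2Y^2$. Hence the axis of $\gamma_j$
projects to a $K$-orbit. Let $\nu_j$ be its periodic measure.

\begin{lem}\label{lem:closing}
For $f\in C_c^\infty(\cX)$, uniformly in $j$,
\[
4L\,\nu_j(f)=I_f\Big(\frac jQ;0,2L\Big)
+I_{\check f}\Big(\frac jQ-\frac dN;0,2L\Big)+O(1).
\]
\end{lem}

\begin{proof}
Let $\lambda>1$ be the larger eigenvalue of $\gamma_j$, and put
$\ell=2\log\lambda=4L+O(1)$. The attracting and repelling fixed points are
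\begin{align*}
\alpha&=\frac{1+jq-\lambda^{-1}}{Nq^2}=\frac jQ+O(Q^{-2}),\\
\beta&=\frac{\lambda^{-1}-1+jq-dq^2}{Nq^2}=\frac jQ-\frac dN+O(Q^{-2}).
\end{align*}
Thus $\rho=\alpha-\beta$ is positive and $\rho\asymp1$. The matrix
$g=\rho^{-1/2}\smat\alpha\beta11$ lies in $G$ and satisfies
$\gamma_jg=ga_\ell$. Whether or not $\ell$ is the least period,
\[
\ell\,\nu_j(f)=\int_0^{\ell/2}f(\Gamma ga_s)\,ds
+\int_0^{\ell/2}\check f(\Gamma gwa_s)\,ds .
\]
One checks that
\[
g=u(\alpha)\,w\,a_{-\log\rho}\,u(1),\qquad
gw=u(\beta)\,w\,a_{-\log\rho}\,u(-1).
\]
Therefore
\[
\Gamma ga_s=z(\alpha,s-\log\rho)\,u(e^{-s}),\qquad
\Gamma gwa_s=z(\beta,s-\log\rho)\,u(-e^{-s}).
\]
So the two integrals are $I_f(\alpha;0,2L)+O(1)$ and
$I_{\check f}(\beta;0,2L)+O(1)$. Now apply \eqref{eq:near}.
\end{proof}

\subsection{Statement of the Equidistribution Theorem}\

Pell's equation plays no role from here until \S\ref{sec:pfMain}. Fix coprime
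integers $N\ge1$ and $r$, a real quadratic irrational $\xi$, and a number
\[
0<\tau<\frac1{10}.
\]
Fix also $\psi\in C_c^\infty(\R)$ with $\psi\ge0$ and $\int\psi=1$. Let $Q=Nq$
tend to infinity through multiples of $N$, and put $L=\log Q$ and $H=Q^\tau$. For
a function $F$ on $\R$, define the average
\begin{equation}\label{eq:E}
\E_\xi[F(x)]=\frac Hq\sum_{j\equiv r\,(N)}
\psi\Big(H\Big(\frac jQ-\xi\Big)\Big)F\Big(\frac jQ\Big).
\end{equation}

\begin{thm}\label{thm:equi}
Fix $f\in C_c^\infty(\cX)$ and $\vep>0$. Then
\[
\E_\xi\big[f(z(x,s))\big]=m(f)+o(1)\qquad(Q\to\infty),
\]
uniformly for $(\tau+\vep)L\le s\le(2-\vep)L$. Moreover, $\E_\xi[1]=1+o(1)$.
\end{thm}

Ergodicity turns this into a statement about individual rays.

\begin{cor}\label{cor:single}
For $f\in C_c^\infty(\cX)$,
\[
\E_\xi\Big[\,\big|I_f(x;\tau L,2L)-(2-\tau)L\,m(f)\big|\,\Big]=o(L).
\]
\end{cor}

\begin{proof}[Proof, assuming Theorem \ref{thm:equi}]
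For $U\ge1$, put
\[
f_U(\Gamma g)=\Big|\frac1U\int_0^Uf(\Gamma ga_s)\,ds-m(f)\Big| .
\]
Shifting the range of integration by at most $U$ shows that
\[
\big|I_f(x;\tau L,2L)-(2-\tau)L\,m(f)\big|\le I_{f_U}(x;\tau L,2L)+O(U).
\]
The function $f_U$ is a constant plus an element of $C_c(\cX)$. By uniform
approximation, the conclusion of Theorem \ref{thm:equi} holds for it. As $f_U$ is
bounded and $\vep$ is arbitrary, the average of the right side is
$(2-\tau)L\,m(f_U)+o(L)$ for fixed $U$. Finally, $m(f_U)\to0$ as $U\to\infty$ by
the mean ergodic theorem.
\end{proof}

\subsection{The Decomposition}\

The points $j/Q$ in \eqref{eq:E} form the progression $r/Q+q^{-1}\Z$. For a
smooth periodic function $F(x)=\sum_nc(n)e(nx)$, Poisson summation therefore
gives
\begin{align}
\E_\xi[F(x)]&=\int_\R\psi(y)F\Big(\xi+\frac yH\Big)dy\notag\\
&\quad+\sum_{k\ne0}\sum_nc(n)\,e\Big(\frac{kr}N+(n-kq)\xi\Big)\,
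\widehat\psi\Big(\frac{kq-n}H\Big).\label{eq:poisson}
\end{align}
The choice $F=1$ yields
\begin{equation}\label{eq:mass}
\E_\xi[1]=1+O(Q^{-1}).
\end{equation}
For $F(x)=f(z(x,s))$, denote the integral in \eqref{eq:poisson} by $\cM(s)$ and
the double sum by $\cE(s)$. Thus
\begin{equation}\label{eq:decomp}
\E_\xi\big[f(z(x,s))\big]=\cM(s)+\cE(s).
\end{equation}

\section{Main Term Analysis}\label{sec:main}

\begin{prop}\label{prop:main}
We have $\cM(s)=m(f)+o(1)$, uniformly for $s\ge(\tau+\vep)L$.
\end{prop}

\begin{proof}
Since $H=e^{\tau L}$, equation \eqref{eq:shift} gives
\[
z(\xi+y/H,s)=z(\xi,\tau L)\,v(y)\,a_{s-\tau L}.
\]
The points $z(\xi,\tau L)$ stay in a compact set, because $\xi$ is a quadratic
irrational. Also $s-\tau L\ge\vep L\to\infty$. The claim is now Lemma
\ref{lem:horo}.
\end{proof}

\section{Error Term Analysis}\label{sec:err}

We give two estimates for $\cE(s)$. The first is useful at early times.

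\begin{prop}\label{prop:early}
For $0\le s\le2L$, we have
\[
\cE(s)\ll HQ^{-1+\eta}e^{3s/4}.
\]
\end{prop}

\begin{proof}
Consider first the terms of \eqref{eq:poisson} with $|n-kq|>|k|q/2$. The
coefficients $c_f(n,s)$ are bounded and $\widehat\psi$ decays rapidly, so these
terms contribute
\[
\ll\sum_{k\ne0}H\,(|k|q/H)^{-9}\ll Q^{-1}.
\]
In the remaining terms $|n|\ge|k|q/2$, and \eqref{eq:cn} applies. For each $k$ we
have $\sum_n|\widehat\psi((kq-n)/H)|\ll H$. Hence these terms contribute
\[
\ll He^{-s/4+\eta s}\sum_{k\ne0}(1+|k|qe^{-s})^{-2}
\ll He^{-s/4+\eta s}\,\frac{e^s}q .
\]
Since $q\asymp Q$ and $s\le2L$, the proposition follows.
\end{proof}

The second estimate improves as $s$ grows.

\begin{prop}\label{prop:late}
Uniformly for $(\tau+\vep)L\le s\le(2-\vep)L$, we have
\[
\cE(s)=O\big(HQ^{1/2+\eta}e^{-s/2}\big)+o(1).
\]
\end{prop}

\begin{proof}
By Proposition \ref{prop:main}, \eqref{eq:mass} and \eqref{eq:decomp}, it is
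enough to prove the same estimate for $\E_\xi[f(z(x,s))-m(f)]$.

Sort the terms of \eqref{eq:E} according to $g=(j,Q)$. The variable $j$ is
confined to an interval of length $O(Q/H)$. So the terms with $g>Q^{\vep/4}$
contribute
\[
\ll\sum_{g\mid Q,\ g>Q^{\vep/4}}\frac Hq\Big(\frac Q{gH}+1\Big)=o(1).
\]

Now let $g\le Q^{\vep/4}$. As $(r,N)=1$, only values of $g$ prime to $N$ occur.
Write $Q=gR$ and $j=gb$. Then $N\mid R$, and $b$ runs over the integers with
$(b,R)=1$ and $b\equiv r'\pmod N$, where $gr'\equiv r\pmod N$. Put
$s'=2\log R-s$, so that
\[
\vep L/2\le s'\le2L-s .
\]
By \eqref{eq:dual},
\[
f(z(b/R,s))-m(f)=\big(c_{\check f}(0,s')-m(f)\big)
+\sum_{n\ne0}c_{\check f}(n,s')\,e\Big(-\frac{n\bar b}R\Big).
\]
The first term is $o(1)$, uniformly in $g$ and $s$, by \eqref{eq:c0}. By
\eqref{eq:mass}, its total contribution from all $g$ is $o(1)$.

For $n\ne0$, we need to bound
\[
\Sigma(n)=\sum_{\substack{(b,R)=1\\ b\equiv r'\,(N)}}
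\psi\Big(H\Big(\frac bR-\xi\Big)\Big)e\Big(-\frac{n\bar b}R\Big).
\]
Detect the congruence by additive characters, and apply Poisson summation modulo
$R$. This gives
\[
\Sigma(n)=\frac1{NH}\sum_{k\,(N)}\sum_{h\in\Z}\widehat\psi\Big(\frac hH\Big)
e\Big(-h\xi-\frac{kr'}N\Big)\,S\Big(h+\frac{kR}N,-n;R\Big).
\]
Hence $\Sigma(n)\ll(n,R)^{1/2}Q^{1/2+\eta}$ by \eqref{eq:weil}. Next,
\[
\sum_{n\ne0}\frac{(n,R)}{1+n^2e^{-2s'}}
\le\sum_{c\mid R}c\sum_{k\ne0}\frac1{1+c^2k^2e^{-2s'}}\ll Q^\eta e^{s'} .
\]
So Cauchy--Schwarz and \eqref{eq:cL2} give
\[
\frac Hq\sum_{n\ne0}|c_{\check f}(n,s')\,\Sigma(n)|
\ll HQ^{-1/2+\eta}e^{s'/2}\le HQ^{1/2+\eta}e^{-s/2}.
\]
There are $O(Q^\eta)$ values of $g$, and the proof is complete.
\end{proof}

\section{Proof of the Equidistribution Theorem}\label{sec:pfEq}

Let $(\tau+\vep)L\le s\le(2-\vep)L$. If $s\le\frac65L$, then Proposition
\ref{prop:early} gives
\[
\cE(s)\ll Q^{\tau-1+9/10+\eta}=Q^{\tau-1/10+\eta}.
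\]
If $s\ge\frac65L$, then Proposition \ref{prop:late} gives
\[
\cE(s)=O\big(Q^{\tau+1/2-3/5+\eta}\big)+o(1)
=O\big(Q^{\tau-1/10+\eta}\big)+o(1).
\]
Since $\tau<1/10$, we have $\cE(s)=o(1)$ in both cases. Theorem \ref{thm:equi}
now follows from \eqref{eq:mass}, \eqref{eq:decomp} and Proposition
\ref{prop:main}.\qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:half}}\label{sec:pfMain}

\subsection{Proof of Theorem \ref{thm:main}}\

We first identify a limit of the family in \S\ref{sec:family} for fixed $N$.

\begin{prop}\label{prop:limit}
Let $N$ and $r$ satisfy \eqref{eq:Nr}, let $\xi$ be a real quadratic irrational,
and let $0<\tau<1/10$. Then
\[
\nu=\frac\tau4\,\mu_\xi+\frac\tau4\,\check\mu_{\xi-d/N}
+\Big(1-\frac\tau2\Big)m
\]
belongs to $\cP_K$.
\end{prop}

\begin{proof}
Note that \eqref{eq:Nr} implies $(r,N)=1$. Let $Q\to\infty$ through the values in
\eqref{eq:qQ}, and let $f\in C_c^\infty(\cX)$. The points $x$ which occur in
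$\E_\xi$ satisfy $|x-\xi|\ll e^{-\tau L}$. So \eqref{eq:near} and \eqref{eq:ray}
give
\[
I_f(x;0,\tau L)=\tau L\,\mu_\xi(f)+O(1).
\]
Together with Corollary \ref{cor:single}, this shows that
\begin{equation}\label{eq:out}
\E_\xi\Big[\,\big|L^{-1}I_f(x;0,2L)-\tau\mu_\xi(f)-(2-\tau)m(f)\big|\,\Big]=o(1).
\end{equation}

The substitution $j\mapsto j-dq$ preserves the class of $j$ modulo $N$, and it
shifts $j/Q$ by $-d/N$. Hence
\[
\E_\xi[F(x-d/N)]=\E_{\xi-d/N}[F(x)]
\]
for every $F$. We may therefore apply \eqref{eq:out} with $(\xi,f)$ to the first
integral in Lemma \ref{lem:closing}, and with $(\xi-d/N,\check f)$ to the second.
The result is
\[
\frac Hq\sum_{j\equiv r\,(N)}\psi\Big(H\Big(\frac jQ-\xi\Big)\Big)\,
|\nu_j(f)-\nu(f)|=o(1).
\]
The weights are non-negative and sum to $1+o(1)$. Add this estimate over any
finite set of test functions. For large $Q$ we find a single $j$ for which
$\nu_j(f)$ is as close as we like to $\nu(f)$ for all of them. Thus
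$\nu\in\cP_K$.
\end{proof}

Fix $\xi$ and $0<\theta<1/40$, and put $\tau=4\theta$. Choose an odd prime $p$
which splits in $K$ and for which Lemma \ref{lem:translate} holds. By Hensel's
lemma, \eqref{eq:Nr} is solvable for each $N=p^k$. Let $k\to\infty$ in
Proposition \ref{prop:limit}. Since $\check\mu_{\xi-d/N}\to m$ and $\cP_K$ is
closed in $\cP$, we obtain
\[
\theta\mu_\xi+(1-\theta)m\in\cP_K .
\]
By Theorem \ref{thm:sigmund}, and again because $\cP_K$ is closed, we may replace
$\mu_\xi$ by any $\mu\in\cP$ and allow the endpoints $\theta=0$ and $\theta=1/40$.

For the last assertion, take $N=1$ in Proposition \ref{prop:limit}. Then
$\mu_{\xi-d}=\mu_\xi$, and the same limiting argument gives
\[
\frac\tau4(\mu+\check\mu)+\Big(1-\frac\tau2\Big)m\in\cP_K
\qquad(\mu\in\cP,\ \ 0\le\tau\le1/10).
\]
If $\mu=\check\mu$, this is the claim with $\theta=\tau/2$.\qed

\subsection{Proof of Theorem \ref{thm:half}}\

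Measures on $\cX$ of mass at most one form a compact metrizable space under
convergence against $C_c(\cX)$. Let $\overline\cP_K$ be the closure of $\cP_K$ in
this space.

Suppose first that $\mu=\mu_\xi$. Take $N=1$ in \S\ref{sec:family}, and let $j$
be the integ-er nearest to $\xi Q$. For non-negative $f\in C_c^\infty(\cX)$,
discard the times $s>L$ in Lemma \ref{lem:closing}. By \eqref{eq:near} and
\eqref{eq:ray},
\[
\nu_j(f)\ge\tfrac14\big(\mu_\xi(f)+\mu_\xi(\check f)\big)-O(1/L).
\]
Any limit point $\nu\in\overline\cP_K$ of these measures is as required.

For general $\mu$, choose periodic measures $\mu_i\to\mu$ by Theorem
\ref{thm:sigmund}. For each $i$, choose an element of $\overline\cP_K$ which
dominates $\frac14(\mu_i+\check\mu_i)$, and take a limit point of these.\qed

\appendix
\section{Proof of Theorem \ref{thm:obstr}}\label{sec:app}

We use the Subspace Theorem \cite[Chapter VI]{Sch} in the following form. Let
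$L_1,\dots,L_n$ be linearly independent linear forms in $n$ variables with real
algebraic coefficients, and let $\vep>0$. Then, with finitely many exceptions,
the non-zero integer solutions of
\[
|L_1(\mathbf x)\cdots L_n(\mathbf x)|\le\|\mathbf x\|^{-\vep}
\]
lie in finitely many proper rational subspaces.

In this appendix a prime denotes the Galois conjugate of an element of $K$ or
$K'$. Implied constants may depend on $K$, $\cO$ and $k$.

\subsection{Expanding the Trace}\

Fix $g_0\in G$ with $\Gamma g_0\in\cO$. Let $\ell_0$ be the length of $\cO$, and
put $\gamma_0=g_0a_{\ell_0}g_0^{-1}\in\Gamma$ and $\lambda_0=e^{\ell_0/2}$. Let
$E^+=\diag(1,0)$ and $E^-=\diag(0,1)$. The eigenprojections of $\gamma_0$ are
\[
P^\pm=g_0E^\pm g_0^{-1}
=\pm\,\frac{\gamma_0-\lambda_0^{\mp1}}{\lambda_0-\lambda_0^{-1}} .
\]
They have entries in $K'$, are Galois conjugate, and sum to the identity.

Consider a $K$-orbit through $\Gamma g$, of length $\ell$. Put
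$\gamma=ga_\ell g^{-1}$ and $\lambda=e^{\ell/2}$, so that $\lambda$ is a unit of
$K$ with $\lambda'=\lambda^{-1}$. Suppose that the orbit follows $\cO$ during the
time intervals $[s_i,s_i+T_i]$, $1\le i\le k$, where
\[
s_i+T_i\le s_{i+1},\qquad s_{k+1}=s_1+\ell .
\]
Put $T=T_1+\dots+T_k$. By definition, there are $h_i\in\Gamma g_0\{a_s:s\in\R\}$
with
\[
\dist(ga_{s_i},h_i)\le1,\qquad \dist(ga_{s_i+T_i},h_ia_{T_i})\le1 .
\]
If we set $h_{k+1}=\gamma h_1$, then the first inequality also holds for $i=k+1$.
Consequently
\begin{equation}\label{eq:J}
h_i^{-1}h_{i+1}=a_{T_i}J_i,\qquad \|J_i\|\ll e^{(s_{i+1}-s_i-T_i)/2}.
\end{equation}

Let $P_i^\pm=h_iE^\pm h_i^{-1}$. This pair is obtained by conjugating the pair
$P^\pm$ by an element of $\Gamma$. For $\sigma\in\{\pm\}^k$, define
\[
x_\sigma=\tr\big(P_1^{\sigma_1}\cdots P_k^{\sigma_k}\,\gamma\big).
\]
These numbers lie in the fixed fractional ideal of $K'$ generated by
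$(\lambda_0-\lambda_0^{-1})^{-k}$. They satisfy
\begin{equation}\label{eq:rel}
x_\sigma'=x_{-\sigma},\qquad \sum_\sigma x_\sigma=\lambda+\lambda' .
\end{equation}
Moreover,
\[
x_\sigma=\tr\prod_{i=1}^k\big(E^{\sigma_i}h_i^{-1}h_{i+1}\big),
\]
and $E^\pm a_s=e^{\pm s/2}E^\pm$. So \eqref{eq:J} gives
$x_\sigma\ll\exp\big(\frac12\sum_i\sigma_iT_i+\frac12(\ell-T)\big)$. In
particular,
\begin{equation}\label{eq:size}
x_\sigma\ll\lambda,\qquad x_\sigma x_{-\sigma}\ll e^{\ell-T}.
\end{equation}

\subsection{Applying the Subspace Theorem}\

Suppose that the theorem fails. Only finitely many closed orbits have length
below a given bound. So there is a sequence of $K$-orbits as above with
$\ell\to\infty$ and
\begin{equation}\label{eq:fail}
0\le\ell-T<(2^{-k}-\vep)\,\ell .
\end{equation}

Let $\cV$ be the $\Q$-vector space of tuples $(y,(x_\sigma))$ with $y\in K$,
$x_\sigma\in K'$, $x_\sigma'=x_{-\sigma}$ and $\sum_\sigma x_\sigma=y+y'$. By
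\eqref{eq:rel}, our orbits give infinitely many vectors
$\mathbf x=(\lambda,(x_\sigma))$ in a fixed lattice of $\cV$. By
\eqref{eq:size}, they have $\|\mathbf x\|\asymp\lambda$. Let $V\subset\cV$ be a
rational subspace of least dimension containing infinitely many of them. Choose a
basis of the lattice points of $V$. In these coordinates, $y$, $y'$ and the
$x_\sigma$ are linear forms with coefficients in the real field $KK'$.

These forms span the dual of $V\otimes\R$. The form $y$ may be omitted, since
$y=\sum_\sigma x_\sigma-y'$, and the form $y'$ is non-zero on $V$. Hence there is
a set $\Sigma\subset\{\pm\}^k$ such that
\[
\{y'\}\cup\{x_\sigma:\sigma\in\Sigma\}
\]
is a basis of the dual. Because $K\ne K'$, there is an automorphism of $KK'$
which is trivial on $K$ and non-trivial on $K'$. Applying it to the coefficients
of these forms, we see that
\[
\{y'\}\cup\{x_{-\sigma}:\sigma\in\Sigma\}
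\]
is also a basis.

Let $\Pi_1$ and $\Pi_2$ be the products of the forms in the two bases. At our
vectors, \eqref{eq:size} and \eqref{eq:fail} give
\[
|\Pi_1(\mathbf x)\,\Pi_2(\mathbf x)|
\ll\lambda^{-2}e^{|\Sigma|(\ell-T)}
\le e^{-\ell+2^k(\ell-T)}\le\lambda^{-4\vep}.
\]
So for $i=1$ or $i=2$, infinitely many of our vectors in $V$ satisfy
$|\Pi_i(\mathbf x)|\le\|\mathbf x\|^{-\vep}$. By the Subspace Theorem, infinitely
many of them lie in one proper rational subspace of $V$. This contradicts the
choice of $V$.\qed

\end{document}
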